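\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{dfn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\e}{\varepsilon}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Exact norms of even multipliers]{Martingales and Exact Norms for Open Sets of Fourier Multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $L^p$ norm of a real, even, homogeneous Fourier multiplier with range $[b,B]$ is at least the best constant $C_{p,b,B}$ for martingale transforms with coefficients in $[b,B]$. We prove that equality holds for an open dense set of smooth symbols, for all $p$ in an interval around $2$ depending on the symbol. For each $1<p<\infty$ it holds on a neighborhood of every second order Riesz transform with simple extreme eigenvalues. Near the multipliers of Marcinkiewicz type it holds for all $p$ at once.
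\end{abstract}
\maketitle

\section{Introduction}
Few singular integrals have a known $L^p$ norm, and for even kernels most of the known values come from Burkholder's inequalities. Geiss, Montgomery-Smith and Saksman \cite{GMS} computed the norm of $R_1^2-R_2^2$ by matching the upper bound of \cite{NV,BMH}. Ba\~nuelos and Os\c ekowski \cite{BO} turned their argument into a lower bound for every real, even, homogeneous multiplier, and showed that it is attained in certain special families. The aim of this paper is to show that attaining this bound is a stable property of the symbol and, for $p$ close to $2$, a generic one.

Let $f$ be a real martingale with differences $df_k$, and let $v\ast f$ be the martingale with differences $v_k\,df_k$, where $v$ is predictable. As in \cite{BO}, for $b<B$ and $1<p<\infty$ we denote by $C_{p,b,B}$ the best constant in
\[
\|v\ast f\|_p\le C\|f\|_p,\qquad b\le v_k\le B .
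\]
Burkholder \cite{B1} proved that $C_{p,-1,1}=p^*-1$, where $p^*=\max\{p,p'\}$ and $p'=p/(p-1)$. The constant $C_{p,0,1}$ was found by Choi \cite{C}.

Let $d\ge2$. By a \emph{symbol} we mean a real, even, continuous function $m$ on $\R^d\setminus\{0\}$ which is homogeneous of order $0$. We write $T_m$ for the corresponding multiplier and $\|T_m\|_p$ for its norm on $L^p(\R^d)$. This norm is the same for real and complex functions, and it is unchanged by linear changes of variables. The space of smooth symbols is denoted by $\cM$, and $C^k$ norms of symbols are taken on the unit sphere.

\begin{theorem}[{\cite[Theorems 1.4 and 1.5]{BO}}]\label{known}
If a symbol $m$ has minimum $b$ and maximum $B>b$, then $\|T_m\|_p\ge C_{p,b,B}$ for $1<p<\infty$. If $m(\xi)=(\mathbb A\xi,\xi)/|\xi|^2$ with $\mathbb A$ real and symmetric, then
\begin{equation}\label{exact}
\|T_m\|_p=C_{p,b,B}.
\end{equation}
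\end{theorem}

In \cite{BO} the two extremal directions are orthogonal, which can be arranged by a linear map. That paper also proves \eqref{exact} for some of the L\'evy multipliers of \cite{BB,BBB}. For vector-valued extensions see \cite{BSV,Y}, and for the behavior of almost extremal functions see \cite{BO3}. In all these results the upper bound rests on a formula which represents $T_m$ as a projection of a martingale transform. Recently Iwaniec's conjecture on the Beurling--Ahlfors operator was proved \cite{A}, by an argument which uses the differential structure of that operator. To our knowledge, \eqref{exact} has not been established on any open subset of $\cM$ for any $p\ne2$.

\begin{dfn}
A symbol $m\in\cM$ with minimum $b$ and maximum $B>b$ is nondegenerate if there are linear subspaces $E_b$, $E_B$ such that on the unit sphere
\[
m(\xi)-b\asymp\operatorname{dist}(\xi,E_b)^2,\qquad B-m(\xi)\asymp\operatorname{dist}(\xi,E_B)^2 .
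\]
\end{dfn}

This is the case when each extreme value is attained at just one pair of antipodal points, with a nonsingular Hessian. Such symbols form an open dense subset of $\cM$. Here is our main result.

\begin{theorem}\label{main}
For every nondegenerate $m\in\cM$ there is $\delta>0$ such that
\[
\|T_m\|_p=C_{p,\min m,\max m}\qquad\text{whenever }|p-2|\le\delta .
\]
\end{theorem}

Thus, on a whole interval of exponents, the norm of a generic even Calder\'on--Zygmund operator depends only on the two extreme values of its symbol. For example, $m=P/Q$ gives the best constant in $\|P(D)u\|_p\le C\|Q(D)u\|_p$ for real homogeneous polynomials of the same even degree, when $Q$ is elliptic and $P/Q$ is nondegenerate. The following case is worth recording.

\begin{corollary}
For each odd $k\ge1$ we have $\|(R_1^2-R_2^2)^k\|_p=p^*-1$ for all $p$ in a neighborhood of $2$.
\end{corollary}

Neither the hypothesis on $m$ nor the restriction on $p$ can be dropped from Theorem \ref{main}; see Remark \ref{example}. For an arbitrary exponent we still obtain open sets.

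\begin{theorem}\label{stable}
Let $1<p<\infty$ and let $\mathbb A$ be a real symmetric matrix whose smallest and largest eigenvalues are simple. Then $\|T_m\|_p=C_{p,\min m,\max m}$ for all $m\in\cM$ sufficiently close in $C^{d+3}$ to $(\mathbb A\xi,\xi)/|\xi|^2$.
\end{theorem}

Our last result covers all exponents simultaneously. Write $\xi=(\xi',\xi'')\in\R^{d'}\times\R^{d''}$, where $d',d''\ge1$. For $0<\alpha<2$ consider the symbol of Marcinkiewicz type
\[
m_\alpha(\xi)=\frac{|\xi'|^\alpha}{|\xi'|^\alpha+|\xi''|^\alpha},
\]
whose norm is computed in \cite{BO} for $d'=d''$. For a symbol $n$ which is smooth where $\xi',\xi''\ne0$, put
\[
\|n\|_{(\alpha)}=\max_{|\beta|+|\gamma|\le3d+3}\ \sup_\xi\ \max\Big\{\frac{|\xi'|}{|\xi''|},\frac{|\xi''|}{|\xi'|}\Big\}^\alpha|\xi'|^{|\beta|}|\xi''|^{|\gamma|}\,|\partial_{\xi'}^\beta\partial_{\xi''}^\gamma n(\xi)| .
\]

\begin{theorem}\label{allp}
There is $\delta=\delta(d,\alpha)>0$ such that if $\|n\|_{(\alpha)}\le\delta$ and $b<B$, then $m=b+(B-b)(m_\alpha+n)$ satisfies \eqref{exact} for every $1<p<\infty$.
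\end{theorem}

When $d=2$ and $\alpha\le1$, this includes all symbols $m_\alpha+\tilde n$ with $\tilde n\in\cM$ small in $C^9$: take $b=\tilde n(0,1)$ and $B=1+\tilde n(1,0)$.

The proofs of Theorems \ref{main} and \ref{stable} start from the heat flow method of \cite{PV,NV}, applied to a dual form of Burkholder's function. Explicit dual functions were studied in \cite{BO2,BGO}. The new point is that the nonnegative term which this method discards, although degenerate, dominates nonlocal perturbations of the operator with no loss in the constant. In Theorem \ref{allp} we let the martingale depend on the functions being paired. Treil \cite{T} made such an adaptive choice to bound Haar shifts. Here we adapt the order in which two random variables are revealed.

In \S2 we prove the perturbation inequality. Theorems \ref{main} and \ref{stable} are deduced from it in \S3. The proof of Theorem \ref{allp}, in \S4, is independent of these two sections.

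\section{An inequality for Burkholder's function}
In this section and the next, $1<p<2$ and $\e=2-p$. For $(x,y)\in\R^2\setminus\{0\}$ put $\rho=|x|+|y|$ and $\theta=|y|/\rho$. Burkholder's function is
\[
U_0(x,y)=\frac{\rho^{p-1}\big((p-1)|y|-|x|\big)}{p(p-1)} .
\]
We need to remove its corner along $x=0$. Given $0<\eta\le1/2$, let $\Gamma=\{|x|<\eta\rho\}$. Put $U_\eta=U_0$ off $\Gamma$, and on $\Gamma$ put
\[
U_\eta=\frac{(1-\eta)^\e|y|^p-\beta|x|^p}{p},\qquad \beta=\frac{\eta^{\e-1}(\eta+\e(1-\eta))}{1-\e}.
\]
Let $r=\max\{\rho,|y|/(1-\eta)\}$, so that $r=\rho$ precisely off $\Gamma$, and let $w=r^{-\e}$. Then
\begin{equation}\label{grad}
\partial_yU_\eta=yw\ \text{ everywhere},\qquad -\partial_xU_\eta=xw+\frac{\e}{1-\e}\rho^{1-\e}\sgn x\ \text{ off }\Gamma .
\end{equation}
The gradients of the two pieces agree on $\partial\Gamma$, and by Euler's identity so do the values. Hence $U_\eta\in C^1$. Since $0\le\rho^{-\e}-w\le2\e\eta\rho^{-\e}$, integration in $y$ gives
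\begin{equation}\label{close}
0\le U_0-U_\eta\le2\e\eta|y|^p .
\end{equation}

\begin{proposition}\label{core}
Given $M_0\ge1$ and $c_0>0$, there is $\kappa=\kappa(d,M_0,c_0)>0$ with the following property. Suppose that $p-1\ge c_0$ and $\eta\ge c_0$. Let $A_\pm$ be symmetric matrices with $A_+^2+A_-^2=I$, and put $a_0(\xi)=|A_+\xi|^2/|\xi|^2$. Let $a\in\cM$ satisfy $0\le a\le1$ and
\begin{equation}\label{odds}
M^{-1}a_0(1-a)\le a(1-a_0)\le Ma_0(1-a)
\end{equation}
for some $M\in[1,M_0]$. If
\begin{equation}\label{small}
(M-1)\sqrt\e+\e^{-1}e^{-1/\sqrt\e}\,\|a-a_0\|_{C^{d+3}}\le\kappa,
\end{equation}
then $\int U_\eta(f,T_{2a-1}f)\le0$ for every real $f\in L^p(\R^d)$.
\end{proposition}

The proof occupies the rest of the section. Implicit constants depend only on $d$, $M_0$ and $c_0$. Inequalities between differentials are asserted for all tangent vectors, at all points outside finitely many rays of the $(x,y)$-plane.

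\medskip
\emph{Step 1. The dual function.} Put $z=yw$. Since $\partial_yz\ge(1-\e)w$, we may use $(x,z)$ as coordinates, and $r\lesssim|x|+|z|^{1/(p-1)}$. The function
\[
\cB(x,z)=\sup_{\tilde y}\big(\tilde yz-U_\eta(x,\tilde y)\big)=yz-U_\eta(x,y)
\]
is even and of class $C^1$, and $0\le\cB\lesssim|x|^p+|z|^{p'}$. It suffices to prove
\begin{equation}\label{bil}
\langle T_{2a-1}f,h\rangle\le\int\cB(f,h),\qquad f\in L^p,\ h\in L^{p'},
\end{equation}
because we can then take $h=\partial_yU_\eta(f,T_{2a-1}f)$.

The Hessian of $\cB$ is the quadratic form $dy\,dz-d(\partial_xU_\eta)\,dx$. Off $\Gamma$, by \eqref{grad}, it equals
\[
w\,dx^2+w^{-1}dz^2+\e\theta(1-\e\theta)w\,d\rho^2 .
\]
On $\Gamma$ it equals $\beta(1-\e)|x|^{-\e}dx^2+((1-\e)w)^{-1}dz^2$. There the first coefficient is at least $(1+\e)w$, and $dz=(1-\e)w\,dy$. In particular $\cB$ is convex. Define
\[
G=\begin{cases}\theta\,d\rho^2&\text{off }\Gamma,\\ dx^2+dy^2&\text{on }\Gamma,\end{cases}
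\qquad e_\pm=w^{-1}(dz\mp w\,dx)^2+\e(1-\e)wG .
\]
We have shown that
\begin{equation}\label{hess}
D^2\cB\mp2\,dx\,dz\ge e_\pm .
\end{equation}
Let $u_\pm=(x\mp y)/2$. Then $dz\mp w\,dx=\mp2w\,du_\pm-\e w(y/r)\,dr$, and $(y/r)^2dr^2\le G$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{ctrl}
4(1-\e)w\,du_\pm^2\le e_\pm,\qquad\text{and clearly}\qquad wG\lesssim e_\pm/\e .
\end{equation}

\medskip
\emph{Step 2. Reduction to one scale.} By density we may assume that $f,h\in C_c^\infty$ are nonzero. Put $Z_t=(f_t,h_t)=e^{t\Delta}(f,h)$. In the $(x,z)$-plane the exceptional rays lie on the axes or on curves $|z|=c|x|^{p-1}$. The zero sets of $f_t$ and $h_t$ are null by analyticity. Hence, after multiplying $h$ by a constant arbitrarily close to $1$, we may assume that $Z_t(\bx)$ avoids the exceptional rays for almost all $(\bx,t)$. From now on, functions of $(x,z)$ are also regarded as functions on $\R^d$, by composition with $Z_t$. Let
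\[
E_\pm=\sum_{i=1}^de_\pm\big[(A_\pm\nabla)_iZ_t\big],\qquad \cD(t)=\int_{\R^d}(E_++E_-).
\]
We have
\[
\int\cB(f,h)\ge\int_0^\infty\!\!\int\sum_iD^2\cB(Z_t)[\partial_iZ_t]\,d\bx\,dt .
\]
To see this, mollify $\cB$ with an even kernel, subtract the value at the origin, differentiate along the heat flow, and use Fatou's lemma. Moreover, by Plancherel's theorem,
\[
\langle T_{2a_0-1}f,h\rangle=2\int_0^\infty\!\!\int\big(A_+\nabla f_t\cdot A_+\nabla h_t-A_-\nabla f_t\cdot A_-\nabla h_t\big)\,d\bx\,dt .
\]
Therefore \eqref{hess} gives $\int\cB(f,h)-\langle T_{2a_0-1}f,h\rangle\ge\int_0^\infty\cD(t)\,dt$.

Fix $\omega\in C_c^\infty(0,\infty)$ with $0\le\omega\le1+1/(2M_0)$ and $\int2\omega(s)e^{-2s}ds=1$. Put $n=a-a_0$, and let $Q_t$ be the symmetric bilinear form with multiplier $4n(\xi)|\xi|^2\omega(t|\xi|^2)$. Then $\langle T_{2n}f,h\rangle=\int_0^\infty Q_t(f_t,h_t)\,dt$. So \eqref{bil} will follow from
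\begin{equation}\label{one}
Q_t(f_t,h_t)\le\cD(t)\qquad\text{for almost every }t .
\end{equation}
We fix $t$, omit it from $Q$ and $\cD$, and assume that $\cD<\infty$.

Since $n=a(1-a_0)-a_0(1-a)$, condition \eqref{odds} implies
\[
-(1-M^{-1})a_0\le n\le(1-M^{-1})(1-a_0),\qquad|n|\le(M-1)a_0(1-a_0).
\]
Consequently, for all signs $\sigma,\tau$,
\begin{align}
\mp Q(\phi,\phi)&\le4(1-M^{-1})\|\omega\|_\infty\|A_\pm\nabla\phi\|_2^2,\label{Q1}\\
|Q(\phi,\psi)|&\lesssim(M-1)\|A_\sigma\nabla\phi\|_2\|A_\tau\nabla\psi\|_2 .\label{Q2}
\end{align}
The convolution kernel $k$ of $Q$ is a Schwartz function. Scaling and integration by parts give
\begin{equation}\label{Q3}
\int|k(\by)|\,|\by|^2d\by\lesssim\|n\|_{C^{d+3}} .
\end{equation}

\medskip
\emph{Step 3. Splitting the two functions.} By \eqref{ctrl}, $x=u_++u_-$ is a sum of two terms whose differentials are controlled by $e_+$ and $e_-$, respectively. We need such a splitting for $z$. Define the continuous function
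\[
R=\frac{\e}{2(1-\e)}\begin{cases}\rho^{1-\e}\sgn x&\text{off }\Gamma,\\ xw/\eta&\text{on }\Gamma,\end{cases}
\]
and put $v_\pm=wu_\pm+R$. Then $z=v_--v_+$ and
\begin{equation}\label{dv}
|v_\pm-wu_\pm|\lesssim\e r^{1-\e},\qquad|dv_\pm-w\,du_\pm|\lesssim\e w\sqrt G .
\end{equation}
The second bound is clear on $\Gamma$. Off $\Gamma$ we have $dv_\pm-w\,du_\pm=\e w(\frac12\sgn x-u_\pm/\rho)\,d\rho$, and the bracket has modulus at most $\theta$.

Next let $r_\pm=\max\{|u_\pm|,|u_\mp|/2\}$. Since $\rho=2\max|u_\pm|$, we have $2r_\pm\le r\le8r_\pm$ and $r_\pm\le2r_\mp$. Where $|u_\mp|>2|u_\pm|$ we have $r_\pm=\rho/4$ and $\theta\ge1/4$. Hence $dr_\pm^2\le du_\pm^2+G$ everywhere, and
\begin{equation}\label{dr}
\sqrt w\,|dr_\pm|\lesssim\sqrt{e_\pm/\e}.
\end{equation}
Finally put $\phi_\pm=u_\pm r_\pm^{-\e/2}$. By \eqref{ctrl} and \eqref{dr},
\begin{equation}\label{dphi}
|d\phi_\pm|\le8^{\e/2}\sqrt w\big(|du_\pm|+\e|dr_\pm|\big)\le\big(\tfrac12+O(\sqrt\e)\big)\sqrt{e_\pm}.
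\end{equation}

We claim that for all signs $\sigma,\tau$,
\begin{equation}\label{claim}
|Q(u_\sigma,v_\tau)-Q(\phi_\sigma,\phi_\tau)|\lesssim\kappa\cD .
\end{equation}
To prove this we use the partitions of unity
\[
\chi_j^\pm=\max\{0,1-|\sqrt\e\log r_\pm-j|\},\qquad j\in\mathbb Z .
\]
The difference in \eqref{claim} is the sum over $j,l$ of
\[
I_{jl}=Q(u_\sigma\chi_j^\sigma,v_\tau\chi_l^\tau)-Q(\phi_\sigma\chi_j^\sigma,\phi_\tau\chi_l^\tau).
\]
The series converges absolutely, because $r$ decays rapidly on $\R^d$. Each function occurring in $I_{jl}$ is Lipschitz with compact support.

\medskip
\emph{Step 4. Nearby levels.} Let $|j-l|\le10$ and $c_j=e^{-j\sqrt\e/2}$. On $\{\chi_l^\pm>0\}$ the ratios of the three quantities $c_j$, $\sqrt w$ and $r_\pm^{-\e/2}$ are $e^{O(\sqrt\e)}$. Let $\psi$ be either $c_ju_\pm-\phi_\pm$ or $c_j^{-1}v_\pm-\phi_\pm$. By \eqref{ctrl}, \eqref{dv} and \eqref{dr}, on this set
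\[
|\psi|\lesssim\sqrt\e\,r^{p/2},\qquad|d\psi|\lesssim\sqrt{\e\,e_\pm},\qquad r^{p/2}|d\chi_l^\pm|\lesssim\sqrt{\e w}\,|dr_\pm|\lesssim\sqrt{e_\pm}.
\]
It follows that
\[
|d(\psi\chi_l^\pm)|\lesssim\sqrt{\e\,e_\pm},\qquad|d(\phi_\pm\chi_l^\pm)|\lesssim\sqrt{e_\pm}.
\]
In the first term of $I_{jl}$, multiply one argument by $c_j$ and divide the other by $c_j$. Then \eqref{Q2} gives
\[
|I_{jl}|\lesssim(M-1)\sqrt\e\,\Big(\int_{\{\chi_j^\sigma>0\}}E_\sigma\Big)^{1/2}\Big(\int_{\{\chi_l^\tau>0\}}E_\tau\Big)^{1/2}.
\]
A point belongs to at most two of the sets $\{\chi_j^\sigma>0\}$. Thus these terms sum to $O((M-1)\sqrt\e\,\cD)$. The same bounded overlap shows that $A_\pm\nabla\phi_\pm$ exists in $L^2$ and obeys \eqref{dphi}.

\medskip
\emph{Step 5. Distant levels.} Let $|j-l|>10$, and suppose that $\chi_j^\sigma(\bx)\chi_l^\tau(\bx+\by)>0$. Let $\overline r$ and $\underline r$ be the larger and the smaller of $r(\bx)$ and $r(\bx+\by)$. Then
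\begin{equation}\label{ratio}
\underline r/\overline r\le4e^{-9/\sqrt\e}\le32^{-2}.
\end{equation}
Join $\bx$ to $\bx+\by$ by two segments meeting at $\bx+A_+^2\by$. Let $J$ be the variation of $r_+^{p/2}$ along the first segment plus the variation of $r_-^{p/2}$ along the second. Comparing $r$, $r_+$ and $r_-$ at the three vertices gives $\overline r^{p/2}\le16\underline r^{p/2}+16J$. By \eqref{ratio} this implies $\overline r^{p/2}\le32J$. Using \eqref{dr}, we obtain for almost all such $(\bx,\by)$
\[
\overline r^p\lesssim\frac{|\by|^2}{\e}\int_0^1\big(E_+(\bx+sA_+^2\by)+E_-(\bx+A_+^2\by+sA_-^2\by)\big)\,ds .
\]
On the other hand,
\[
|u_\sigma(\bx)v_\tau(\bx+\by)|+|\phi_\sigma(\bx)\phi_\tau(\bx+\by)|\lesssim\overline r^p(\underline r/\overline r)^{1-\e}\lesssim e^{-1/\sqrt\e}\,\overline r^p .
\]
Multiply by $|k(\by)|\chi_j^\sigma(\bx)\chi_l^\tau(\bx+\by)$, sum, and integrate first in $\bx$. By \eqref{Q3},
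\[
\sum_{|j-l|>10}|I_{jl}|\lesssim\e^{-1}e^{-1/\sqrt\e}\|n\|_{C^{d+3}}\cD .
\]
Together with Step 4 and \eqref{small}, this proves \eqref{claim}.

\medskip
\emph{Step 6. Conclusion.} By \eqref{claim} and the symmetry of $Q$,
\[
Q(f_t,h_t)=Q(u_++u_-,v_--v_+)=Q(\phi_-,\phi_-)-Q(\phi_+,\phi_+)+O(\kappa\cD).
\]
By \eqref{Q1}, \eqref{dphi} and \eqref{small}, the right side is at most
\[
(1-M^{-1})\|\omega\|_\infty\big(1+O(\sqrt\e)\big)\cD+O(\kappa\cD)\le\Big(1-\frac1{2M_0}+O(\kappa)\Big)\cD .
\]
For small $\kappa$ this gives \eqref{one}, and the proposition is proved.

\section{Proof of Theorems \ref{main} and \ref{stable}}
Only the upper bounds need proof, and the case $p=2$ is trivial. Our operators are self-adjoint, and Theorem \ref{known} shows that $C_{p,b,B}=C_{p',b,B}$. We may therefore keep $p<2$. Put $C=C_{p,b,B}$ and
\[
V(s,t)=|Bs+bt|^p-C^p|s+t|^p,\qquad W_\eta(s,t)=(p-1)2^{1-p}U_\eta(s+t,s-t).
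\]
With $N=\max\{|s|,|t|\}$ we have, using \eqref{close},
\begin{equation}\label{W}
W_0=-N^{-\e}\Big(st+\frac\e pN^2\Big),\qquad0\le W_0-W_\eta\le4\e\eta N^p\,1_{\{|s+t|<2\eta N\}} .
\end{equation}
The function $W_0(1,\cdot)$ is concave, and its slope jumps by $-2\e$ at $t=-1$.

\medskip
\emph{Step 1. Majorization by a rescaled Burkholder function.} We show that there are $K,\Lambda>0$ with
\begin{equation}\label{maj}
V(s,\Lambda t)\le KW_0(s,t)\qquad\text{on }\R^2 .
\end{equation}
For related extremal properties of Burkholder's function, see \cite{G}. Let $F(s,t)$ be the value at $(s+t,Bs+bt)$ of the function $U$ constructed in \cite[\S3]{BO}. It is shown there that $F\ge V$, that $F$ is concave in each variable, and that $F\le0$ where $st\ge0$. By its definition $F$ is even and homogeneous of order $p$. It is finite since $F(s,t)+F(s,-t)\le2F(s,0)$, and so it is continuous.

Suppose that $F(1,0)=0$. Then the functions $\lim_{t\downarrow0}F(s,\pm t)/t$ of $s\in\R$ are finite, concave and positively homogeneous of order $p-1\in(0,1)$. Being locally Lipschitz, they vanish. This gives $F\le0$, which contradicts $V(1,-1)>0$. Hence $F(1,0)<0$, and likewise $F(0,1)<0$.

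It follows that $F/(st)^{p/2}$ attains its maximum over $s,t>0$ at some point $(1,\Lambda)$. Thus, for some $K\ge0$, we have $F(s,\Lambda t)\le-(2K/p)(st)^{p/2}$ for $s,t>0$, with equality when $s=t$. A concave function touched from above by a smooth function lies below the tangent line of the latter. So for $s>0$ and all real $t$,
\[
F(s,\Lambda t)\le-Ks^{-\e}\Big(st+\frac\e ps^2\Big).
\]
The same argument in the other variable, together with evenness, gives \eqref{maj}. Since $V(1,-1)>0$, we have $K>0$. Evaluating \eqref{maj} at $(1,0)$, $(1,-1/\Lambda)$ and $(0,1)$, we find
\begin{equation}\label{KL}
K\e\le p(C^p-|B|^p),\qquad(B-b)^p\Lambda\le K,\qquad K\e\le pC^p\Lambda^p .
\end{equation}

\medskip
\emph{Step 2. Reduction to Proposition \ref{core}.} Suppose that $\eta$ has been chosen so that
\begin{equation}\label{maj2}
V(s,\Lambda t)\le KW_\eta(s,t)\qquad\text{on }\R^2 .
\end{equation}
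Suppose also that $P_\pm$ are nonnegative quadratic forms with positive definite sum, and that
\begin{equation}\label{PP}
M^{-1}(B-m)P_+\le(m-b)P_-\le M(B-m)P_+ .
\end{equation}
Then the symbols
\[
a=\frac{\Lambda(m-b)}{\Lambda(m-b)+B-m},\qquad a_0=\frac{\Lambda P_+}{\Lambda P_++P_-}
\]
satisfy \eqref{odds}. Pass to linear coordinates in which $\Lambda P_++P_-=|\xi|^2$. For real $f\in L^p$ put
\[
s=\frac{T_{m-b}f}{B-b},\qquad t=\frac{T_{B-m}f}{\Lambda(B-b)} .
\]
Then $s+\Lambda t=f$, $Bs+b\Lambda t=T_mf$ and $s-t=T_{2a-1}(s+t)$. Whenever Proposition \ref{core} applies, we get
\[
\|T_mf\|_p^p-C^p\|f\|_p^p\le K\int W_\eta(s,t)\le0 .
\]
It remains to obtain \eqref{maj2} with $\eta$ bounded below, and to check \eqref{small}.

\medskip
\emph{Step 3. Proof of Theorem \ref{stable}.} Fix $p$, and let $m$ tend in $C^{d+3}$ to $m_0=(\mathbb A\xi,\xi)/|\xi|^2$, whose range is $[\lambda_1,\lambda_d]$. By \eqref{KL}, $K$ and $\Lambda$ stay in a compact subset of $(0,\infty)$. For any values of $b,B,C$ and $K,\Lambda>0$ for which \eqref{maj} holds, the inequality is strict at $(1,-1)$, because $V$ is $C^1$ and $W_0$ has a concave corner there. By compactness and \eqref{W}, we obtain \eqref{maj2} with one fixed $\eta$.

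The extrema of $m$ are attained on two lines which tend to the corresponding eigenlines of $\mathbb A$. After a linear change of variables tending to the identity, they are attained on these eigenlines. Take $P_+=(m_0-\lambda_1)|\xi|^2$ and $P_-=(\lambda_d-m_0)|\xi|^2$. Taylor's formula at the extremal points gives \eqref{PP} with $M\to1$. Also $\|a-a_0\|_{C^{d+3}}\to0$. Hence \eqref{small} holds when $m$ is close enough to $m_0$.

\medskip
\emph{Step 4. Proof of Theorem \ref{main}.} Multiplying $m$ by a constant, we may assume that $B=1$ and $-1\le b<1$. Nondegeneracy gives \eqref{PP} with
\[
P_+=\operatorname{dist}(\cdot,E_b)^2,\qquad P_-=\operatorname{dist}(\cdot,E_B)^2,
\]
and $M$ independent of $p$. In Steps 5 and 6 we show that for small $\e$, \eqref{maj2} holds with
\begin{equation}\label{need}
\eta\gtrsim1,\qquad\e^2\lesssim\Lambda\le1,
\end{equation}
where the constants now depend on $b$. Granting this, the coordinate change of Step 2 and its inverse have norms bounded by a fixed power of $1/\e$. The same is then true of $\|a-a_0\|_{C^{d+3}}$. The left side of \eqref{small} thus tends to $0$ with $\e$, and the theorem follows.

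\medskip
\emph{Step 5. The case $b=-1$.} Here $C=1/(p-1)$, and Burkholder's majorization \cite{B2} is \eqref{maj} with $\Lambda=1$. Take $\eta=(p-1)/p$. Both sides of \eqref{maj} vanish on $\partial\Gamma$, so their gradients agree there. On $\Gamma$ both $V$ and $KW_\eta$ have the form $c_1|y|^p-c_2|x|^p$, where $x=s+t$ and $y=s-t$. Hence they coincide on $\Gamma$, and \eqref{maj2} and \eqref{need} hold.

\medskip
\emph{Step 6. The case $|b|<1$.} We first prove that
\begin{equation}\label{quad}
C^p\le1+8A\e^2\quad\text{for small }\e,\qquad A=12/(1-b^2).
\end{equation}
Put $\Lambda_0=A\e$ and $N=\max\{|s|,|t|/\Lambda_0\}$. We claim that
\begin{equation}\label{trial}
|s+bt|^p-(1+8A\e^2)|s+t|^p\le-(1-b)N^{-\e}\big(pst+\Lambda_0^2N^2/A\big).
\end{equation}
If $s=1$ and $|t|\le1/2$, Taylor's formula bounds the left side, for small $\e$, by
\[
-p(1-b)t-\tfrac12(1-b^2)t^2-2A\e^2 .
\]
Since $|t|(1-N^{-\e})\le\e|t|\log N\le t^2/A$, the right side is at least $-p(1-b)t-6t^2/A-2A\e^2$, which is the same number. On the part of the unit circle where $|t|\ge|s|/2$, the right side minus the left side tends uniformly to $(1-b)(1+b-1/A)t^2>0$ as $\e\to0$. This proves \eqref{trial}.

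The right side of \eqref{trial} is a positive multiple of $W_0(s,t/\Lambda_0)$. Given a martingale $f$ and a predictable $v$ with values in $[b,1]$, put $s=\frac{v-b}{1-b}\ast f$ and $t=f-s$. Then $v\ast f=s+bt$, and $s-t/\Lambda_0$ is differentially subordinate to $s+t/\Lambda_0$. By Burkholder's theorem \cite{B2}, $\E W_0(s_n,t_n/\Lambda_0)\le0$. Now \eqref{quad} follows from \eqref{trial}.

By \eqref{KL} and \eqref{quad}, the constants of Step 1 satisfy $\Lambda\lesssim K\lesssim\e$ and $\Lambda^{1-\e}\gtrsim\e$. This gives the bounds on $\Lambda$ in \eqref{need}. To find $\eta$, consider
\[
g(t)=W_0(1,t)-V(1,\Lambda t)/K\ge0,\qquad-2\le t\le0 .
\]
The second derivative of the last term is $O(\Lambda^2/K)=O(\e)$. Thus, for some $L=L(b)\ge1$, the function $g(t)-L\e(t+1)^2$ is concave, and its slope jumps by $-2\e$ at $-1$. For $0\le u\le1$ we get
\[
0\le g(-1+u)+g(-1-u)\le2g(-1)-2\e u+2L\e u^2 .
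\]
Taking $u=1/(2L)$ gives $g(-1)\ge\e/(4L)$. Concavity also gives
\[
g(t)\ge(1-|t+1|)\,g(-1)-L\e|t+1| .
\]
So $g\ge\e/(8L)$ on a neighborhood of $-1$ independent of $\e$. By \eqref{W}, \eqref{maj2} holds with $\eta$ depending only on $b$. The proof is complete.

\section{Proof of Theorem \ref{allp}}
For small $\delta$ the range of $m$ is $[b,B]$, so the lower bound is given by Theorem \ref{known}. For the upper bound fix real $f,h\in C_c^\infty$ with $\|f\|_p=\|h\|_{p'}=1$. Implicit constants depend only on $d$ and $\alpha$.

\medskip
\emph{Step 1. A correlation inequality.} Let $G'$ and $G''$ be independent random vectors, and let $F$ and $H$ be bounded real functions of $(G',G'')$. Write $F=\E F+F_1+F_2+F_{12}$, where
\[
F_1=\E(F|G')-\E F,\qquad F_2=\E(F|G'')-\E F,
\]
and similarly for $H$. Take independent copies $G'_i$, $G''_i$ for $1\le i\le4$, and put
\[
\Box F=F(G_1',G_1'')-F(G_1',G_2'')-F(G_2',G_1'')+F(G_2',G_2'').
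\]
We claim that
\begin{equation}\label{corr}
\E|F_{12}|\;\E|H_{12}|\le\E|\Box F|\;\E|\Box H|\lesssim\E|\Box F\,\Box H| .
\end{equation}
The first inequality holds because $\E(\Box F|G_1',G_1'')=F_{12}(G_1',G_1'')$.

For the second, regard the matrices $F(G_i',G_j'')$ and $H(G_i',G_j'')$ as bilinear forms $\mathbf F$ and $\mathbf H$ on $Y=\{a\in\R^4:\sum a_i=0\}$. If both are nonzero, then so is the polynomial $\mathbf F(a,a')\mathbf H(a,a')$. A quadratic form on $Y$ is determined by its values at the vectors $e_i-e_j$. By compactness,
\[
\|\mathbf F\|\,\|\mathbf H\|\lesssim\sum_{i<j,\ k<l}\big|\mathbf F(e_i-e_j,e_k-e_l)\,\mathbf H(e_i-e_j,e_k-e_l)\big| .
\]
Each summand has expectation $\E|\Box F\,\Box H|$. The left side dominates the product of $|\mathbf F(e_1-e_2,e_1-e_2)|$ and $|\mathbf H(e_3-e_4,e_3-e_4)|$, and these two variables are independent. This proves \eqref{corr}.

\medskip
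\emph{Step 2. An adaptive filtration.} Realize $(G',G'')$ as $(G'_{i'},G''_{i''})$, where $i',i''$ are further independent variables, uniform in $\{1,2\}$. First toss a fair coin, and reveal the pairs $(G_1',G_2')$ and $(G_1'',G_2'')$ in the order it determines. Then reveal $i'$ and $i''$, with $i'$ last if and only if $\Box F\,\Box H>0$. Let $\sum'$ denote summation over the two steps at which $(G_1',G_2')$ or $i'$ is revealed. This is a predictable selection of steps. The martingale differences of $F$ and $H$ satisfy
\begin{equation}\label{block}
\E\sum\nolimits'dF_k\,dH_k=\E F_1H_1+\tfrac12\E F_{12}H_{12}+\tfrac1{32}\E|\Box F\,\Box H| .
\end{equation}
Indeed, the step which reveals the pair contributes $\frac12\E F_1H_1+\frac18\E F_{12}H_{12}$. The step which reveals $i'$ contributes $\frac12\E F_1H_1+\frac14\E F_{12}H_{12}+\frac1{16}\E(\Box F\,\Box H)^+$. Finally, $\E\,\Box F\,\Box H=4\E F_{12}H_{12}$.

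\medskip
\emph{Step 3. Iteration and averaging.} Let $\Delta'$ and $\Delta''$ be the Laplacians in the two groups of variables. For $\lambda>0$ put
\[
P_t=e^{t(\Delta'+\lambda\Delta'')},\qquad q_\lambda(\xi)=\frac{|\xi'|^2}{|\xi'|^2+\lambda|\xi''|^2}.
\]
Given $t>0$ and $R\ge4$, let $G=(G',G'')$ be distributed according to the kernel of $P_{(R-1)t}$. With $F=P_tf(\bx+G)$ and $H=P_th(\bx+G)$, define
\[
\cS(t,\lambda,R)=\int\E|F_{12}|\;\E|H_{12}|\,d\bx,\qquad\overline{\cS}(\lambda,R)=\frac1{\log R}\int_0^\infty\cS(t,\lambda,R)\frac{dt}t .
\]
Let $t_j=t_0R^j$. Start a random walk at $X_J=\bx$, and pass from $X_{j+1}$ to $X_j$ by an independent step as above with $t=t_j$, stopping at $j=-J$. Then $P_{t_j}f(X_j)$ and $P_{t_j}h(X_j)$ are martingales as $j$ decreases. Refine each step as in Step 2, conditionally on the past. Transform the first martingale with coefficient $B$ at the steps in $\sum'$ and with $b$ at all others, and pair it with the second. Use the definition of $C_{p,b,B}$, integrate in $\bx$ with H\"older's inequality, and let $J\to\infty$. By \eqref{corr}, \eqref{block} and Plancherel's theorem,
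\begin{equation}\label{stair}
b\langle f,h\rangle+(B-b)\Big(\langle T_\mu f,h\rangle+c\sum_j\cS(t_j,\lambda,R)\Big)\le C_{p,b,B}.
\end{equation}
Here $c>0$ is absolute and
\[
\mu(\xi)=\tfrac12\sum_j\big(e^{-2t_j|\xi'|^2}-e^{-2t_{j+1}|\xi'|^2}\big)\big(e^{-2\lambda t_j|\xi''|^2}+e^{-2\lambda t_{j+1}|\xi''|^2}\big).
\]

Let $\tau'$ and $\tau''$ be independent exponential variables with rates $2|\xi'|^2$ and $2\lambda|\xi''|^2$. Then $\mu(\xi)$ is the probability that $\tau''$ lies in a later interval $(t_j,t_{j+1}]$ than $\tau'$, plus half the probability that they lie in the same one. Take $\log t_0$ uniform in $[0,\log R]$. Conditionally on $u=\log(\tau''/\tau')/\log R$, this quantity averages to $(1+u)/2$, truncated to $[0,1]$. Since $\mathbb P(\tau''>s\tau')=q_{s\lambda}(\xi)$, the average of $\mu$ is $\int q_s\,d\varrho_{\lambda,R}(s)$, where $\varrho_{\lambda,R}$ is the probability measure proportional to $ds/s$ on $[\lambda/R,\lambda R]$. The average of the sum in \eqref{stair} is $\overline{\cS}(\lambda,R)$.

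The classical Stieltjes representation of $(1+x^{\alpha/2})^{-1}$ reads
\[
m_\alpha=\int_0^\infty q_s\,d\varrho(s),\qquad d\varrho(s)=\frac{\sin(\pi\alpha/2)}{\pi\big(s^{\alpha/2}+2\cos(\pi\alpha/2)+s^{-\alpha/2}\big)}\frac{ds}s .
\]
Thus $\varrho$ is a probability measure, and $d\varrho\gtrsim\ell(s)\,ds/s$ with $\ell(s)=\min\{s,1/s\}^{\alpha/2}$. Let $\Pi$ be the measure on pairs $(\lambda,R)$, with $R\in\{4,4^2,\dots\}$, given by
\[
d\Pi=c_1R^{-3/2}(\log R)\,\ell(\lambda)\,\frac{d\lambda}\lambda .
\]
On the support of $\varrho_{\lambda,R}$ we have $\ell(\lambda)\le R\,\ell(s)$. Hence $\int\varrho_{\lambda,R}\,d\Pi\le\varrho$ if $c_1=c_1(\alpha)>0$ is small. Integrate the averaged form of \eqref{stair} against $\Pi$. On the remaining part of $\varrho$ apply Theorem \ref{known} to $b+(B-b)q_s$. We obtain
\begin{equation}\label{slack}
b\langle f,h\rangle+(B-b)\Big(\langle T_{m_\alpha}f,h\rangle+c\int\overline{\cS}\,d\Pi\Big)\le C_{p,b,B}.
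\end{equation}

\medskip
\emph{Step 4. Absorbing the perturbation.} Fix $\omega\in C_c^\infty(0,\infty)$ with $\int\omega(s)\,ds/s=1$. Then almost everywhere
\[
n=\iint n_{t,\lambda}\,\frac{dt}t\frac{d\lambda}\lambda,\qquad n_{t,\lambda}(\xi)=n(\xi)\,\omega(t|\xi'|^2)\,\omega(\lambda t|\xi''|^2).
\]
We show that
\begin{equation}\label{piece}
|\langle T_{n_{t,\lambda}}f,h\rangle|\lesssim\delta\,\ell(\lambda)\sum_{R=4,4^2,\dots}R^{-3/2}\cS(t,\lambda,R).
\end{equation}
Rescale the two groups of variables so that $P_t$ becomes $e^\Delta$. Let $g_s$ be the heat kernel, and put $\psi=\Delta'\Delta''g_1$. Then
\[
\langle T_{n_{t,\lambda}}f,h\rangle=\iint k(\by)\,(\psi\ast e^\Delta f)(\bx+\by)\,(\psi\ast e^\Delta h)(\bx)\,d\bx\,d\by ,
\]
where $\widehat k$ is the rescaled $n_{t,\lambda}$ multiplied by $e^{4|\xi|^2}|\xi'|^{-4}|\xi''|^{-4}$. By the assumption on $n$,
\[
|k(\by)|\lesssim\delta\,\ell(\lambda)(1+|\by|)^{-3d-3}.
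\]
If $|\by|\le\sqrt R$, then $|\psi(\by-\mathbf z)|\lesssim e^{-|\by-\mathbf z|^2/6}\lesssim R^{d/2}g_{R-1}(\mathbf z)$ for all $\mathbf z$. Moreover $\psi$ has integral zero in each group of variables, so it annihilates $F-F_{12}$. Therefore
\[
|(\psi\ast e^\Delta f)(\bx+\by)|\lesssim R^{d/2}\,\E|F_{12}|,
\]
and similarly for $h$. Splitting the integral in $\by$ into dyadic annuli gives \eqref{piece}.

Integrating \eqref{piece}, we get $|\langle T_nf,h\rangle|\lesssim\delta\int\overline{\cS}\,d\Pi$. For small $\delta$, \eqref{slack} now gives $\langle T_mf,h\rangle\le C_{p,b,B}$, which proves the theorem.

\begin{remark}\label{example}
Some restrictions in Theorem \ref{main} are necessary. Let $N$ be a power of $2$, and let $P(y)=\sum_{0\le j<N}\epsilon_je^{ijy}$ be the Rudin--Shapiro polynomial, so that $\epsilon_j=\pm1$ and $|P|\le\sqrt{2N}$. Put $D(y)=\sum_{0\le j<N}e^{ijy}$. Choose $m\in\cM$ on $\R^2$ with $|m|\le1$ and $m(1,j)=\epsilon_j$. On the torus this multiplier maps $e^{ix}D(y)$ to $e^{ix}P(y)$. Let $4/3\le p<2$ and $\vartheta=2/p-1$. By de Leeuw's theorem \cite{L}, H\"older's inequality and the bound $\|D\|_1\lesssim\log N$,
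\[
\|T_m\|_p\ge\frac{\|P\|_p}{\|D\|_p}\ge\Big(\frac{c\sqrt N}{\log N}\Big)^\vartheta,\qquad\text{whereas}\qquad p^*-1=\frac{1+\vartheta}{1-\vartheta}\le e^{3\vartheta}.
\]
For large $N$, \eqref{exact} thus fails for all these $p$. For each such $p$ it also fails for the nondegenerate symbols close to $m$. Hence $\delta$ in Theorem \ref{main} must depend on the symbol. We do not know whether the neighborhood in Theorem \ref{stable} can be chosen independently of $p$.
\end{remark}

\end{document}
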